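# Integrable and Non-Integrable Cases of the Generalized Spin Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which $S=\frac12$ ladders have higher local conserved quantities, among all those whose plaquette interaction is $SU(2)$-invariant and symmetric in the two legs. Leg, rung, diagonal, biquadratic and chiral couplings are allowed. Unless every rung spin is conserved, there are exactly six such families, and each comes from a solution of the Yang-Baxter equation. For all other couplings, every local conserved quantity is a multiple of the Hamiltonian plus one-rung terms. This covers the ordinary Heisenberg ladder and the ladder with ring exchange. The classification is proved for rungs consisting of a singlet and an $O(n)$ vector, for every $n\ge3$.

PACS numbers: 75.10.Jm

&nbsp;

Two-leg spin ladders describe a number of magnetic materials [1], and four-spin interactions can make them exactly solvable. Albeverio, Fei and Wang found a ladder with diagonal and biquadratic couplings which is integrable for all values of two parameters [2]. Further examples with the same interaction terms followed [3]. Bibikov obtained eight $R$-matrices by computer algebra [4], and Gritsev and Baeriswyl obtained by Baxterization a list which they believed to be complete [5]. Such searches do not exclude conserved quantities at the remaining couplings. Rigorous exclusions began with Shiraishi [6], and complete classifications now exist for symmetric spin-$\frac12$ chains and zigzag chains [7]. For isotropic chains with one irreducible spin per site, integrability is decided by Reshetikhin's condition [8], which is now known to imply the Yang-Baxter equation [9]. A rung, however, is reducible. Hokkyo's general test [10] assumes that a certain two-site equation has only the obvious solution, and this assumption fails for the ordinary Heisenberg ladder.

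In this letter we decide the question for all values of the six couplings occurring in [2,5], together with two chiral couplings. The conserved quantities may have any range below half the length of the ladder, and no symmetry is required of them. We first give the $R$-matrices. We then find all couplings at which Hokkyo's assumption fails and treat them directly. What remains is a three-rung equation, weaker than Reshetikhin's, which we solve completely.

Let $V$ have the orthonormal basis $|0\rangle,|1\rangle,\dots,|n\rangle$, $n\ge3$, and let $X^{\alpha\beta}=|\alpha\rangle\langle\beta|$. For the $S=\frac12$ ladder $n=3$, $|0\rangle$ is the rung singlet and $|a\rangle=(S_1^a-S_2^a)|0\rangle$. We call the states $|a\rangle$, $a=1,\dots,n$, triplets for every $n$. The $O(n)$-invariant operators on $V\otimes V$ are spanned by
$$
\begin{aligned}
&E=X^{00}\otimes X^{00},&&F=X^{aa}\otimes X^{bb},&&\Pi_+=X^{aa}\otimes X^{00},&&\Pi_-=X^{00}\otimes X^{aa},\\
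&P=X^{ab}\otimes X^{ba},&&K=X^{ab}\otimes X^{ab},&&T=X^{0a}\otimes X^{a0},&&C=X^{a0}\otimes X^{a0}
\end{aligned}
$$
and $T^\dagger,C^\dagger$, with repeated Latin indices summed. Three-rung basis states will be written as words such as $aab$. In a word, $a,b,c$ are fixed distinct triplet labels.

We begin with the least familiar $R$-matrix,
$$
\check R(x)=\Pi_++\Pi_-+xF+x\varphi K+\frac{x^2\varphi}{\sqrt n}(C+C^\dagger)+\frac{\chi}{x}E,\qquad
\varphi=\frac{n(x^4-1)}{n^2-x^4},\quad \chi=1+n\varphi. \tag{1}
$$
It satisfies $\check R(1)=\mathbf 1$ and
$$
\check R_{12}(x)\check R_{23}(xy)\check R_{12}(y)=\check R_{23}(y)\check R_{12}(xy)\check R_{23}(x). \tag{2}
$$
To prove (2), let the subscripts $1,2,3$ on $\varphi,\chi$ denote their values at $x,y,xy$. From (1),
$$
\chi=x^4\Big(1+\frac\varphi n\Big),\qquad
\varphi_3=\frac{\varphi_1+\varphi_2+(n+\frac1n)\varphi_1\varphi_2}{1-\varphi_1\varphi_2},\qquad
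\chi_3=\frac{\chi_1\chi_2}{1-\varphi_1\varphi_2}. \tag{3}
$$
An invariant three-rung operator is determined by its matrix elements in which every triplet label that appears does so twice. On words without equal neighbours both sides of (2) are diagonal and equal. Up to transposition and reflection, which interchange $x$ and $y$ in (2), ten elements remain. The elements $000\to000$, $aa0\to0cc$, $b00\to00b$, $b00\to aab$ and $aab\to bcc$ agree term by term. The other five give
$$
\begin{aligned}
aab\to ccb,\ aa0\to cc0:&\quad \varphi_3=\varphi_1+\chi_1\varphi_2+\varphi_1\varphi_2\chi_3/n,\\
b00\to baa:&\quad \varphi_3=x^{-4}\chi_1\varphi_2+\varphi_1\chi_2+\varphi_1\varphi_2\varphi_3,\\
b00\to b00:&\quad \chi_3=\chi_1\chi_2+(xy)^4\varphi_1\varphi_2(1+\varphi_3/n),\\
000\to aa0:&\quad \chi_1(\varphi_3-\varphi_2)=y^{-4}\varphi_1\chi_2\chi_3,
\end{aligned}
$$
and each follows from (3).

Consider a periodic ladder of $N$ rungs. An operator has *range* $r$ if it is a sum of terms acting on at most $r$ consecutive rungs, with $r$ minimal. A *charge* is an operator of range $r<N/2$ which commutes with the Hamiltonian. We use the following standard fact [11]. Let $\check R$ solve the Yang-Baxter equation and equal $\mathbf 1$ at the regular point, with derivative $h$ there. Then the logarithmic derivatives $Q_m$ of its transfer matrix at that point commute, and for $m+1<N/2$
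$$
Q_m=c_m\sum_j[\cdots[h_{j,j+1},h_{j+1,j+2}],\cdots,h_{j+m-1,j+m}]+(\text{range}\le m),\qquad c_m\neq0. \tag{4}
$$

Since $\sum_j(\Pi_+-\Pi_-)_{j,j+1}=0$, the general Hermitian invariant Hamiltonian $H=\sum_jh_{j,j+1}$ is given, up to a constant, by
$$
h=eE+uF+pP+kK+tT+\bar tT^\dagger+gC+\bar gC^\dagger,\qquad v\equiv e+u, \tag{5}
$$
with $e,u,p,k$ real. For $n=3$, invariance under $O(3)$ means invariance under spin rotations and under exchange of the legs. With primes marking the next rung, the usual form of the plaquette term is
$$
\begin{aligned}
&J_l(\mathbf S_1\!\cdot\mathbf S_1'+\mathbf S_2\!\cdot\mathbf S_2')+J_d(\mathbf S_1\!\cdot\mathbf S_2'+\mathbf S_2\!\cdot\mathbf S_1')+J_r\,\mathbf S_1\!\cdot\mathbf S_2\\
&+V_l(\mathbf S_1\!\cdot\mathbf S_1')(\mathbf S_2\!\cdot\mathbf S_2')+V_d(\mathbf S_1\!\cdot\mathbf S_2')(\mathbf S_2\!\cdot\mathbf S_1')+V_r(\mathbf S_1\!\cdot\mathbf S_2)(\mathbf S_1'\!\cdot\mathbf S_2').
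\end{aligned}
$$
It corresponds to [5]
$$
p-k=J_l+J_d,\quad t+g=J_l-J_d,\quad p+k=\tfrac14(V_l+V_d),\quad t-g=\tfrac14(V_l-V_d),
$$
$$
u=\tfrac12J_r+\tfrac14V_r,\qquad v=p+k+V_r .
$$
The imaginary parts of $t$ and $g$ describe the chiral terms $(\mathbf S_1-\mathbf S_2)\cdot(\mathbf S_1'\times\mathbf S_2')$ and $(\mathbf S_1\times\mathbf S_2)\cdot(\mathbf S_1'-\mathbf S_2')$.

**Theorem:** *For $n\ge3$ consider the following families of couplings in (5).*

| | |
|---|---|
| (0) | $t=g=0$ |
| (I) | $g=p=k=0$ |
| (II) | $g=k=0,\quad \lvert t\rvert=\lvert p\rvert,\quad v=\pm p$ |
| (III) | $g=p=0,\quad \lvert t\rvert=\lvert k\rvert,\quad v\in\{0,-nk\}$ |
| (IV) | $u=0,\quad v=p+k,\quad \lvert g\rvert=\lvert k\rvert,\quad t=\pm p,\quad 2p=(1-n)k$ |
| (V) | $t=p=u=0,\quad v=k,\quad \lvert g\rvert=\lvert k\rvert$ |
| (VI) | $t=p=0,\quad 4u=(n-\frac1n)k,\quad v=nk,\quad n\lvert g\rvert^2=k^2$ |

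*(A) If $h$ lies in none of these families, every charge is a multiple of $H$ plus a sum of one-rung operators.*

*(B) If $h$ lies in one of them, there are mutually commuting charges of every range $2\le r<N/2$. Outside (0) they are the $Q_m$ of an $R$-matrix.*

*(C) Let $h$ lie in one of (I)–(VI) but not in (0). Except for $v=0$ in (I) and $n=3$ in (IV), the $Q_m$ and the charges of range at most one span all charges.*

Remark: Family (I) contains the model of [2] and is of XXC type [12]. Family (II) contains the models of [3]. For $n=3$, (IV) is equivalent to two decoupled chains, and (VI) contains
$$
J_{l,d}=3\pm\sqrt3,\qquad V_{l,d}=-4J_{l,d},\qquad J_r=-2,\qquad V_r=-12,
$$
which is absent from [5]. Families (I)–(VI) have eight branches, the number of ladders reported in [4]. We have not compared the two lists entry by entry, and we claim no $n=3$ $R$-matrix as new. The case $n=2$ of (1) appears in [13]; we have not found the cases $n\ge4$ in the literature. The main new statement is (A).

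For example, a ladder with only bilinear exchange has a charge of range at least three only if $J_l=J_d$, or if $J_r=J_lJ_d=0$. A ladder with leg exchange $J$, any rung exchange and ring exchange $J_c$ has $p=-k=t=\frac12J+J_c$, $g=\frac12J-J_c$ and $v=4J_c$. It has no such charge for any $J_c\ne0$.

We first prove (B). Conjugation by $\exp(i\theta\sum_jX_j^{00})$ changes only the phase of $g$, so from now on $g$ is real, with whichever sign is convenient. In family (0) all products of the $X_j^{00}$ are conserved. Henceforth $(t,g)\ne(0,0)$.

Family (VI) consists of the multiples of $\check R'(1)$ from (1). For (IV) put $\mathcal P=E+T+T^\dagger+P$ and $\mathcal K=E+C+C^\dagger+K$. The $O(n+1)$ solution $\mathbf 1+s\mathcal P-s\mathcal K/(s+\frac{n-1}2)$, with additive parameter $s$ [14], gives $t=p$. Let $\Theta=\mathbf 1-2X^{00}$. Conjugating this solution by $\mathbf 1\otimes\Theta$ gives $t=-p$, and merely conjugates the Yang-Baxter equation by $\Theta$ on the middle rung.

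The other families come from Hecke generators, that is, operators with
$$
U^2=dU,\qquad U_{12}U_{23}U_{12}-U_{12}=U_{23}U_{12}U_{23}-U_{23}. \tag{6}
$$
For these, $\mathbf 1+\phi(s)U$ solves the Yang-Baxter equation when $\phi'=1+d\phi+\phi^2$ and $\phi(0)=0$ [15]. Family (V) is the Temperley-Lieb case $U=\mathcal K$. For (I)–(III) take
$$
U=e^{\gamma}\Pi_++e^{-\gamma}\Pi_-+e^{i\theta}T+e^{-i\theta}T^\dagger+\varepsilon E+W,\qquad d=2\cosh\gamma,\quad\varepsilon\in\{0,d\},
$$
where $(W,d)$ is $(0,\text{arbitrary})$, $(F+P,2)$ or $(K,n)$ respectively.

On three singlets or three triplets, (6) is the known relation for $\varepsilon$ or $W$. The other states split into three-dimensional blocks, on which $\varepsilon$ (for two singlets) or $W$ (for two triplets) equals $0$ or $d$. If it equals $0$, then $U_{12}$ and $U_{23}$ have rank one and $\operatorname{tr}U_{12}U_{23}=1$, which gives (6). If it equals $d$, the same holds for $d-U$, and (6) is invariant under $U\to d-U$.

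The multiples of $\sum_jU_{j,j+1}$ give (I)–(III) up to a constant and a multiple of $\sum_jX_j^{00}$, which commutes with the transfer matrix. This proves (B), once we know that the leading term of (4) has range exactly $m+1$. That will follow from (9).

We now turn to arbitrary charges. Write $H=\sum_j(\hat h_{j,j+1}+f_j)+\text{const}$, with $\hat h$ traceless in each factor. Modulo the identity, a one-rung operator has the form $M+(\xi,\eta)$, where $M$ is an $n\times n$ matrix acting on the triplets and $(\xi,\eta)=\xi_aX^{a0}+\eta_aX^{0a}$. In this notation
$$
[M,(\xi,\eta)]=(M\xi,-M^T\eta),\qquad
[(\xi,\eta),(\xi',\eta')]=\xi\eta'^T-\xi'\eta^T+(\xi\cdot\eta'-\xi'\cdot\eta)1_n. \tag{7}
$$
Let $\hat h=\sum_iA_i\otimes B_i$, with the $A_i$ a basis of a space $\mathfrak a$ and the $B_i$ a basis of a space $\mathfrak b$. Then $\mathfrak a=\mathfrak m\oplus\mathfrak a_1$ and $\mathfrak b=\mathfrak m\oplus\mathfrak b_1$. The space $\mathfrak m$ is the sum of the scalar, the traceless symmetric and the antisymmetric matrices $M$, each included exactly when $v+(p+k)/n$, $p+k$ or $p-k$ respectively is nonzero. If $|t|\neq|g|$, both $\mathfrak a_1$ and $\mathfrak b_1$ consist of all $(\xi,\eta)$. If $|t|=|g|$, they consist respectively of the elements
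$$
A_y=(y,\zeta y),\qquad B_x=(x,\bar\zeta x),\qquad\zeta=t/g. \tag{8}
$$
For $a\ne b$ we have $A_{e_a}A_{e_b}=\zeta X^{ab}$. It follows that $\mathfrak a_1$, and likewise $\mathfrak b_1$, always generates the full matrix algebra. Hence the maps $Y\mapsto[Y\otimes\mathbf 1,\hat h]$ and $Y\mapsto[\hat h,\mathbf 1\otimes Y]$ are injective on traceless matrices.

Let $\mathcal A_m$ be the space of operators on $m+1$ consecutive rungs whose partial traces over the first rung and over the last rung vanish. Let $Y\circ Y'$ denote the commutator $[Y,Y']$ when the first rung of $Y'$ is placed on the last rung of $Y$. By the Jacobi identity this product is associative on $\bigoplus_{m\ge1}\mathcal A_m$, and $\hat h^m$ will always mean a power for this product. Injectivity gives, for $Y\in\mathcal A_m$,
$$
Y\circ\hat h=0\ \text{ or }\ \hat h\circ Y=0\quad\Longrightarrow\quad Y=0. \tag{9}
$$
In particular $\hat h^m\neq0$. This is the $\mathcal A_m$ component of the nested commutator in (4), so (B) is proved. For $Y,Y'\in\mathcal A_m$ with $m\ge2$ we also have
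$$
Y\circ\hat h=\hat h\circ Y'\quad\Longrightarrow\quad Y=\hat h\circ Y'',\quad Y'=Y''\circ\hat h\quad\text{for some }Y''\in\mathcal A_{m-1}. \tag{10}
$$
Indeed, apply a left inverse of the first injective map to the last two rungs. These are disjoint from the first two rungs, so we obtain $Y=\hat h\circ Y''$. Then (9) gives the formula for $Y'$.

Let $Q$ be a charge of range $m+1\ge2$. Denote by $q_j\in\mathcal A_m$ and $q_j'\in\mathcal A_{m-1}$ its components starting at rung $j$. Since $N>2(m+1)$, the components of $[Q,H]$ on different intervals are linearly independent. Those of lengths $m+2$ and $m+1$ give
$$
q_j\circ\hat h=\hat h\circ q_{j+1}, \tag{11}
$$
$$
\delta q_j=\hat h\circ q'_{j+1}-q'_j\circ\hat h. \tag{12}
$$
Here $\delta q_j$ is the $\mathcal A_m$ component of the commutator of $q_j$ with the terms of $H$ lying inside its interval. For $m=1$ the right side of (12) is also projected on $\mathcal A_1$. Repeated use of (10) in (11) yields
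$$
q_j=Z_j\circ\hat h^{m-1},\qquad Z_j\circ\hat h=\hat h\circ Z_{j+1},\qquad Z_j\in\mathcal A_1. \tag{13}
$$

We next find all solutions $Z_j$ of (13). Comparing the outer tensor factors and using injectivity shows that $Z_j\in\mathfrak a\otimes\mathfrak b$. For fixed $j$ we may therefore write $Z_j=\sum_iA_i\otimes\Phi B_i$ and $Z_{j+1}=\sum_i\Psi A_i\otimes B_i$, with linear maps $\Phi$ on $\mathfrak b$ and $\Psi$ on $\mathfrak a$. The equation becomes
$$
[\Phi B,A]=[B,\Psi A]\qquad(A\in\mathfrak a,\ B\in\mathfrak b). \tag{14}
$$
Conjugation by $\Theta$ on all rungs is a symmetry of $H$, so we may take $Q$ even or odd under it.

Let $Q$ be even. Then $\Phi$ and $\Psi$ preserve $\mathfrak m$, $\mathfrak b_1$ and $\mathfrak a_1$. Take real orthonormal vectors $x,y,w$ and put $B=(sx,s'x)$, $A=(ry,r'y)$ in (14). By (7), the $(w,y)$ and $(y,w)$ entries show that both components of $\Phi B$ are orthogonal to $w$. Since $n\ge3$, $w$ can be any unit vector orthogonal to $x$, so both components are parallel to $x$. Likewise both components of $\Psi A$ are parallel to $y$. By linearity the factors do not depend on $x$ or $y$. The $(x,y)$ and $(y,x)$ entries then give
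$$
\Phi(\xi,\eta)=(\alpha\xi,\beta\eta),\qquad\Psi(\xi,\eta)=(\beta\xi,\alpha\eta).
$$
Taking $B=M\in\mathfrak m$ gives $\Phi M=\alpha M=\beta M$, and similarly for $\Psi M$. Thus $Z_j=Z_{j+1}=\alpha\hat h$ if $\mathfrak m\neq0$. If $\mathfrak m=0$, that is $p=k=v=0$, we have
$$
Z_j=\alpha_j(tT+gC)+\beta_j(\bar tT^\dagger+gC^\dagger),\qquad
Z_{j+1}=\alpha_j(tT+gC^\dagger)+\beta_j(\bar tT^\dagger+gC).
$$
For $tg\neq0$ this forces $\alpha_{j+1}=\alpha_j=\beta_j$. The case $g=0$ is (I) with $v=0$. There remains the exceptional case
$$
t=p=k=v=0,\qquad \alpha_{j+1}=\beta_j,\quad\beta_{j+1}=\alpha_j. \tag{15}
$$

Let $Q$ be odd. Then $\Phi$ and $\Psi$ interchange $\mathfrak m$ with $\mathfrak b_1$ and $\mathfrak a_1$. For $B=(\xi,\eta)$ and $A=(\xi',\eta')$, equation (14) reads
$$
(\Phi B)\xi'=-(\Psi A)\xi,\qquad(\Phi B)^T\eta'=-(\Psi A)^T\eta. \tag{16}
$$
If $\Phi$ and $\Psi$ vanish on $\mathfrak b_1$ and $\mathfrak a_1$, then each $\Phi M$ commutes with $\mathfrak a_1$, and $Z_j=0$. This is what happens when $|t|\ne|g|$, as we see by taking $\xi=0$ or $\eta=0$ in (16).

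Suppose then that (8) holds. Let $y$ be real and let $\Omega$ be antisymmetric with $\Omega y=0$. By (14) and (7),
$$
\operatorname{tr}M[\Psi A_y,\Omega]=\operatorname{tr}\Omega[\Phi M,A_y]=0\qquad(M\in\mathfrak m).
$$
Now $[\Psi A_y,\Omega]$ lies in $\mathfrak m$, where the trace form is nondegenerate, so it vanishes. Thus $\Psi A_y$ commutes with the rotations fixing $y$. It is a combination of $1_n$, $yy^T$ and, for $n=3$ only, the matrix $\Omega_y:x\mapsto y\times x$. Linearity in $y$ excludes $yy^T$ and makes the coefficient of $\Omega_y$ constant. The same applies to $\Phi B_x$. Equation (16) now removes the scalar terms and leaves
$$
\Phi B_x=c\,\Omega_x,\qquad\Psi A_y=c\,\Omega_y,\qquad c(\zeta-\bar\zeta)=0.
$$
A nonzero solution therefore needs $n=3$, $p\neq k$ and $t=\pm g$. We choose $g=t$.

In the relation $[\Phi M,A_y]=c[M,\Omega_y]$ the left side is antisymmetric. For symmetric $M\in\mathfrak m$ the right side is symmetric, so $M$ is scalar and $\Phi M=0$. Likewise $\Psi M=0$. If $1_n$ belonged to $\mathfrak m$, then (14) with $A=1_n$ would give $\Phi\mathfrak m=0$, contrary to $c\neq0$. Hence $\mathfrak m$ consists of the antisymmetric matrices, that is $k=-p\ne0$ and $v=0$.

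With $\mathbf L=\mathbf S_1+\mathbf S_2$ and $\mathbf D=\mathbf S_1-\mathbf S_2$ we now have $\hat h=p\,\mathbf L\cdot\mathbf L'+t\,\mathbf D\cdot\mathbf D'$. Since $L^a=i\Omega_{e_a}$ and $D^a=A_{e_a}$, the relations above say that $\Phi$ and $\Psi$ both equal $-ic$ times the interchange $\mathbf L\leftrightarrow\mathbf D$. So
$$
Z_j=c_j(p\,\mathbf L\cdot\mathbf D'+t\,\mathbf D\cdot\mathbf L'),\qquad Z_{j+1}=c_j(p\,\mathbf D\cdot\mathbf L'+t\,\mathbf L\cdot\mathbf D').
$$
This leaves the second exceptional case,
$$
n=3,\qquad v=0,\qquad k=-p,\qquad g=t=\pm p,\qquad c_{j+1}=\pm c_j. \tag{17}
$$

We show that the odd solution (17) does not extend to a charge when $u\ne0$. For the lower sign $N$ must be even, and exchanging the two spins on every second rung gives the upper sign. Then $H$ is the Heisenberg ladder with $J_l=2p$ and $J_r=2u$, and
$$
q_j=\text{const}\cdot\big[(\mathbf S_1\cdot\mathbf S_1')^m-(\mathbf S_2\cdot\mathbf S_2')^m\big],
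$$
with powers taken for the product $\circ$. Averaging $Q$ over translations leaves $q_j$ unchanged.

Let $|j,\pm\rangle$ be the leg-symmetric and leg-antisymmetric states with one spin down, on rung $j$. At each momentum the two corresponding plane waves are eigenstates of $H$ whose energies differ by $J_r\ne0$. Hence $\langle j+m,-|Q|j,+\rangle=0$. Only $q_j$ contributes to this element, and only one ordering in each nested commutator carries the flipped spin from $j$ to $j+m$. The element is therefore $\pm2^{-m}$ times the constant in $q_j$, which must vanish.

We treat (15) next, with $g=1$. Let $Z_j^+$ be $C^\dagger$ for even $j$ and $C$ for odd $j$, and let $Z_j^-=(Z_j^+)^\dagger$. Since $C\circ C=C^\dagger\circ C^\dagger=0$,
$$
q_j=\alpha q_j^++\beta q_j^-,\qquad q_j^\pm=Z_j^\pm\circ\cdots\circ Z_{j+m-1}^\pm
$$
for two constants $\alpha,\beta$. We claim that $\alpha=\beta$, which is automatic for odd $N$.

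For an operator on an interval containing the rungs $0$ and $1$, let $\ell$ be, up to sign, the coefficient of the following product. For $j\ge1$, rung $j$ and its mirror rung $1-j$ each carry the factor

| | $j=1$ | $j$ even | $j\ge3$ odd |
|---|---|---|---|
| if at an end of the interval | $X^{12}$ | $X^{20}$ | $X^{01}$ |
| if in the interior | $X^{10}$ | $X^{21}$ | $X^{21}$ |

Every one-rung matrix $Y$ satisfies
$$
[Y,X^{20}]_{10}=Y_{12},\qquad[Y,X^{01}]_{21}=Y_{20},\qquad[Y,X^{20}]_{21}=-Y_{01}.
$$
Starting with the plus sign on the interval $\{0,1\}$, we can therefore choose the signs so that $\ell(Y\circ\hat h)=\ell(Y)=\ell(\hat h\circ Y)$ whenever the interval of $Y$ contains $0$ and $1$. If instead the added bond is $(0,1)$, then $\ell$ vanishes, because $\hat h$ contains no $X^{12}$. Apply $\ell$ to (12) and sum over the $m$ intervals containing $0$ and $1$. The right sides cancel, so
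$$
\sum_{j=1-m}^{0}\ell(\delta q_j)=0. \tag{18}
$$

The changes of triplet number on the rungs fix the number of factors $C$ minus the number of factors $C^\dagger$ on each bond. A monomial contributing to (18) must have one $C$ and one $C^\dagger$ on the bond $(0,1)$, and $Z^+$ on every other bond. For $m\ge2$, only $\alpha[q_j^+,C_{01}]$ contains such monomials. As $C_{01}$ commutes with the neighbouring factors $C$, this commutator is $\alpha q_j^+$ with $C^\dagger_{01}$ replaced by $[C^\dagger,C]=nE-K$. Removing the outer bonds one at a time gives $\ell(\delta q_j)=\alpha\,\ell(nE-K)=-\alpha$. Thus $\alpha=0$, and translation by one rung gives $\beta=0$. For $m=1$, equation (18) reads $\beta-\alpha=0$. This proves the claim.

We have shown that, apart from $v=0$ in (I) and $n=3$ in (IV), every charge of range $m+1\ge2$ has
$$
q_j=c\,\hat h^m,\qquad c\ne0\text{ independent of }j. \tag{19}
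$$
Subtracting multiples of the $Q_m$ proves (C). For $m=1$, the operator $Q-cH$ has range at most one. To prove (A) it remains to show that a charge with (19) and $m\ge2$ exists only in the listed families.

The reduction to three rungs is due to Hokkyo [10], and we include a short derivation. Write $Y\sim0$ if $Y=\hat h\circ Y'-Y'\circ\hat h$ for some $Y'$. Moving a factor $\hat h$ from one end of a product to the other does not change its class. Averaging (12) over $j$ gives $\delta\hat h^m\sim0$.

Let $D_1$ and $D_2$ be the $\mathcal A_2$ components of $[\hat h^2,\hat h_{12}]$ and $[\hat h^2,\hat h_{23}]$, and let $D_0=[\hat h,f\otimes\mathbf 1+\mathbf 1\otimes f]$. Then
$$
\delta\hat h^2=D_1+D_2+D_0\circ\hat h+\hat h\circ D_0 .
$$
Commuting the identity $[\hat h_{12},\hat h_{34}]=0$ twice with $\hat h_{23}$ shows that the $\mathcal A_3$ component of $[\hat h^3,\hat h_{23}]$ is $\frac12(D_2\circ\hat h+\hat h\circ D_1)$. So, modulo $\sim$, each of the $m-2$ inner bonds contributes $\frac12(D_1+D_2)\circ\hat h^{m-2}$ to $\delta\hat h^m$. The two end bonds together contribute $(D_1+D_2)\circ\hat h^{m-2}$, and the terms $f_j$ contribute $mD_0\circ\hat h^{m-1}$. Hence
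$$
0\sim\delta\hat h^m\sim\frac m2\,(\delta\hat h^2)\circ\hat h^{m-2}.
$$
If $Y\circ\hat h=\hat h\circ Y'-Y'\circ\hat h$ with $Y\in\mathcal A_l$ and $l\ge2$, then (10) applied to $Y+Y'$ and $Y'$ gives $Y\sim0$. Therefore $\delta\hat h^2\sim0$.

Let $\equiv$ denote equality up to operators acting only on the rungs $1,2$ or only on the rungs $2,3$. Substituting $h=\hat h+\frac12(f\otimes\mathbf 1+\mathbf 1\otimes f)+\text{const}$ gives
$$
[[h_{12},h_{23}],h_{12}+h_{23}]\equiv\delta\hat h^2+\hat h\circ w_0-w_0\circ\hat h,\qquad w_0=\tfrac12[\hat h,f\otimes\mathbf 1-\mathbf 1\otimes f].
$$
Thus there is a two-rung operator $w$ with
$$
[h_{12}+h_{23},[h_{12},h_{23}]]+[h_{12},w_{23}]-[w_{12},h_{23}]\equiv0. \tag{20}
$$

We may average $w$ over $O(n)$ and remove its $\Pi_\pm$ components by adding one-rung terms. Equation (20) is preserved by $w\to-w^\dagger$ and by reflection combined with transposition. So we may also take $w$ anti-Hermitian, with equal coefficients of $C$ and $C^\dagger$. Put
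$$
\Lambda=\tfrac12(hh-|t|^2-w)=\lambda_EE+\lambda_FF+\lambda_PP+\lambda_KK+\lambda_C(C+C^\dagger)+zT-\bar zT^\dagger,
$$
where $hh$ is the ordinary square. With $\sigma=v+p+nk$, the real parts are fixed:
$$
\begin{aligned}
&2\operatorname{Re}\lambda_E=e^2+ng^2-|t|^2,\qquad2\operatorname{Re}\lambda_F=u^2+p^2-|t|^2,\qquad\operatorname{Re}\lambda_P=up,\\
&2\operatorname{Re}\lambda_K=2(u+p)k+nk^2+g^2,\qquad2\operatorname{Re}\lambda_C=g\sigma.
\end{aligned} \tag{21}
$$
Equation (20) becomes
$$
h_{12}h_{23}h_{12}-h_{23}h_{12}h_{23}+h_{12}\Lambda_{23}-\Lambda_{12}h_{23}+\Lambda^\dagger_{23}h_{12}-h_{23}\Lambda^\dagger_{12}\equiv0 .
$$
A matrix element of the left side must vanish if both outer letters change. If only one outer letter changes, the element cannot depend on the other outer letter. We evaluate these elements from
$$
h|00\rangle=e|00\rangle+g\sum_i|ii\rangle,\qquad h|i0\rangle=t|0i\rangle,\qquad h|0i\rangle=\bar t|i0\rangle,
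$$
$$
h|ij\rangle=u|ij\rangle+p|ji\rangle+\delta_{ij}\Big(k\sum_l|ll\rangle+g|00\rangle\Big),\qquad i,j,l=1,\dots,n.
$$
Using (21) in the second and third rows, we obtain the following conditions.

| | matrix element | condition |
|---|---|---|
| E1 | $ab0\to b0a$ | $pz+t\bar\lambda_P=0$ |
| E2 | $(abc\to bac)-(ab0\to ba0)$ | $p(p^2-\lvert t\rvert^2)=0$ |
| E3 | $(aab\to ccb)-(aa0\to cc0)$ | $k(k^2+pk+p^2-\lvert t\rvert^2)=g^2v$ |
| E4 | $aa0\to b0b$ | $g^2\bar t=t\bar\lambda_K+kz$ |
| E5 | $(0b0\to00b)-(ab0\to a0b)$ | $g^2\bar t+vz=t(\lambda_E-\bar\lambda_F)$ |
| E6 | $0b0\to aba$ | $gp(t-\bar t)=0$ |
| E7 | $0b0\to aab$ | $g(k\bar t-ut+z)=t\lambda_C$ |
| E8 | $b00\to aba$ | $gp(u+k)=p\lambda_C-g\lambda_P$ |
| E9 | $b00\to aab$ | $g(t^2-p^2-ku)=g\lambda_K-k\lambda_C$ |
| E10 | $(000\to0aa)-(b00\to baa)$ | $g[t^2-e^2+u(u+p+nk)+pk+k^2]=g(\bar\lambda_E-\lambda_F)-e\bar\lambda_C+u\lambda_C$ |

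When $t\ne0$ we put $\rho=z/t$ and divide E1, E4, E5 and E7 by $t$ before taking real parts. If $p\neq0$, then E2 and E1 give
$$
|t|=|p|,\qquad\operatorname{Re}\rho=-u. \tag{22}
$$
The couplings fall into three regions.

(i) $g=0$, and hence $t\ne0$: If $p=k=0$ we are in (I). If $k\ne0$, E4 gives $\operatorname{Re}\rho=-u-p-nk/2$. For $pk\ne0$, comparison with (22) gives $2p+nk=0$, while E3 gives $k=-p$. These are incompatible for $n\ge3$. In the remaining cases we use the real part of E5,
$$
2v\operatorname{Re}\rho=v(v-2u)-p^2 .
$$
For $k=0\ne p$ it gives $v^2=p^2$, which with (22) is (II). For $p=0\ne k$ it gives $v(v+nk)=0$, and E3 gives $|t|=|k|$. This is (III).

(ii) $g\ne0$, $p\ne0$: By E6 and (22), $t=\pm p$. The real parts of E7 and E8 give $\sigma=2k-4u$ and $\sigma=2k+4u$, so $u=0$ and $\sigma=2k$. Then E4 gives $\operatorname{Re}\lambda_K=g^2$, and E9 gives $\operatorname{Re}\lambda_K=k^2$. Thus $k^2=g^2\neq0$, and (21) gives $2p=(1-n)k$. Finally $v=\sigma-p-nk=p+k$. This is (IV).

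(iii) $g\ne0$, $p=0$: Suppose first that $k=0$, so that $v=0$ by E3. For $t\ne0$, E5 gives $2\operatorname{Re}(\bar t/t)=n$, which is impossible. For $t=0$, E9 gives $\lambda_K=0$, contrary to (21). We may therefore rescale $h$ so that $k=1$. Then E3 and the real part of E10 read
$$
|t|^2=1-g^2v, \tag{23}
$$
$$
2\operatorname{Re}t^2-2v(v-2u)+n(v-g^2)+2=0. \tag{24}
$$

If $t=0$, then $g^2=1/v>0$, and E9 gives $4u=v-1/v$. Equation (24) becomes $(v^2-1)(v-n)=0$. The root $v=1$ is (V), and the root $v=n$ is (VI).

If $t\ne0$, put $\omega=\bar t/t$. Then E7 and E4 give
$$
\lambda_C=g(\omega-u+\rho),\qquad\lambda_K=g^2\bar\omega-\bar\rho,\qquad2\operatorname{Re}\rho=v+n+2u-\omega-\bar\omega .
$$
Substituting these and (23) into E9 yields
$$
g^2(v+1)\bar\omega=v+n. \tag{25}
$$
Hence $v\neq-1$ and $\omega=\pm1$. The real parts of E4 and E5 are now
$$
(2\omega-1)g^2=v+4u+2n-2\omega,\qquad(n-2\omega)g^2=v(4u+n-2\omega).
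$$
Eliminating $u$ and using (25), we find $n-2\omega=v(\omega-1-\omega v)$. For $\omega=1$ this says $v^2=2-n<0$, which is impossible. For $\omega=-1$ put $v=1-s$. Then
$$
n=s^2-3,\qquad g^2=1+s,\qquad t^2=-s^2,\qquad2u=-s(s+1),
$$
and (24) becomes $4s(2-s)=0$. This contradicts $s^2=n+3\ge6$. The region thus contains only (V) and (VI), and the proof of the theorem is complete.

The theorem concerns strictly local charges and leg-symmetric couplings. Quasi-local charges and ladders with inequivalent legs are not covered.
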